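\documentclass[11pt]{amsart}
\usepackage[top=3cm, bottom=3cm, left=2.8cm, right=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\El}{\mathcal{E}_\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA}{Assumption A}
\numberwithin{equation}{section}

\begin{document}
\title[Rolle's theorem and control for 1D heat equations]{Rolle's theorem and control for 1D heat equations\\ with power growth potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
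We give a short real-variable proof of Y.~Wang's theorems on the null-controllability, from measurable sets of decaying density, of 1D heat equations with rough power growth potentials. It also yields the underlying spectral inequality with the improved exponent of Malinnikova and Zhu. The earlier proofs pass through an elliptic equation in the plane and complex analysis. Ours takes place on one interval of the line. If a sum of eigenfunctions is small on a set of positive measure, then adding a small oscillating solution creates many zeros, and Rolle's theorem shows that the sum is small on the whole interval.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This article concerns the Schr\"odinger operator $H=-\partial_x^2+V(x)$ on $\R$, where $V$ is measurable and lies between two powers of $|x|$. Wang \cite{Wan25} proved that the associated heat equation can be steered to zero from measurable sets whose density decays at infinity. We derive his control theorems and spectral inequalities from two elementary lemmas on ordinary differential equations.

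\subsection{Main results}
Let $\Omega\subset\R$ be measurable. The controlled equation is
\begin{equation}\label{heat}
\partial_tu-\partial_x^2u+V(x)u=h(t,x)\mathbf 1_\Omega\quad\text{in }(0,T)\times\R,\qquad u(0)=u_0.
\end{equation}
It is \emph{null-controllable from $\Omega$ in time $T$} if each $u_0\in L^2(\R)$ admits a control $h\in L^2((0,T)\times\Omega)$ for which the mild solution vanishes at time $T$. Our only hypothesis on the potential is Assumption~A1 of \cite{Wan25}.

\begin{assumptionA}
The function $V:\R\to\R$ is measurable and, for some $c_1,c_2,c_3>0$ and $\beta_2\ge\beta_1>0$,
\[
c_1(|x|-c_3)_+^{\beta_1}\le V(x)\le c_2\jb{x}^{\beta_2},\qquad x\in\R.
\]
\end{assumptionA}

Here $a_+=\max\{a,0\}$ and $\jb{x}=(1+x^2)^{1/2}$. To describe the control sets, put $I_a(x)=[x-a,x+a]$.

\begin{definition}\label{def-thick}
Let $s\ge-1$ and $\tau\ge0$. A function $\rho$ is a \emph{scale of order $s$} if, for some $K\ge1$,
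\begin{equation}\label{scale}
\jb{x}^{-K}\le\rho(x)\le K\jb{x}^{-s}\qquad\text{for all large }|x|.
\end{equation}
The set $\Omega$ is \emph{thick of type $(\rho,\tau)$} if, for some $L>0$ and $\gamma\in(0,1)$,
\begin{equation}\label{thick}
|\Omega\cap I_{L\rho(x)}(x)|\ge\gamma^{\jb{x}^\tau}|I_{L\rho(x)}(x)|\qquad\text{for all large }|x|.
\end{equation}
\end{definition}

The results are expressed through the exponents
\begin{equation}\label{zeta}
\kappa:=\max\Bigl\{1,\frac{\beta_2-2s}{\beta_1}\Bigr\},\qquad \zeta:=\kappa+\frac{2\tau}{\beta_1}.
\end{equation}

\begin{theorem}\label{main}
Suppose that $V$ satisfies Assumption~A and that $\Omega$ is thick of type $(\rho,\tau)$, where $\rho$ is a scale of order $s$. If $\zeta<2$, then \eqref{heat} is null-controllable from $\Omega$ in every time $T>0$.
\end{theorem}

The three control theorems of \cite{Wan25} are contained in the following special cases.

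\begin{corollary}\label{cases}
Under Assumption~A, each of the following conditions makes \eqref{heat} null-controllable from $\Omega$ in every time $T>0$.
\begin{enumerate}
\item[(i)] $\Omega$ is thick of type $(\jb{x}^{-s},\tau)$, with $s\ge(\beta_2-\beta_1)/2$ and $0\le\tau<\beta_1/2$.
\item[(ii)] $\Omega$ is thick of type $(\rho,\tau)$, with $0\le\tau<\beta_1/2$ and, for some $R>0$,
\[
\rho(x)=\min\bigl\{(R\log\log\jb{x}-R^{-1})\jb{x}^{-\beta_2/2},\,1\bigr\}.
\]
\item[(iii)] $|\Omega\cap[Lk,L(k+1)]|\ge\gamma^{\jb{k}^\tau}L$ for all $k\in\Z$, with $L>0$, $\gamma\in(0,1)$ and $0\le\tau<(2\beta_1-\beta_2)/2$.
\end{enumerate}
\end{corollary}

The main theorem \cite[Theorem~1.3]{Wan25} is case (i) restricted to $s\ge\beta_2/2$ and $\tau<\beta_1/4$. Theorem~1.4 there is case (ii) with $R$ small, $\beta_1>2$ and $\tau<(\beta_1-2)/4$. Theorem~1.6 there is case (iii) with $\tau<(2\beta_1-\beta_2)/4$ and a further regularity condition on $V$.

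\subsection{Spectral inequalities}
We realize $H$ as the self-adjoint operator on $L^2(\R)$ with quadratic form $\int(|f'|^2+V|f|^2)$. Since $V\to\infty$, there is an orthonormal basis of real eigenfunctions $\phi_k\in W^{2,\infty}_{\rm loc}(\R)$, with $H\phi_k=\lambda_k^2\phi_k$ and $0<\lambda_k\to\infty$. Let $\El$ be the span of the $\phi_k$ with $\lambda_k\le\lambda$.

\begin{theorem}\label{spectral}
Suppose that $V$ satisfies Assumption~A and that $\Omega$ is thick of type $(\rho,\tau)$, where $\rho$ is a scale of order $s$. Let $\zeta$ be as in \eqref{zeta}. There is $C\ge1$ such that
\begin{equation}\label{eq-spectral}
\|\phi\|_{L^2(\R)}\le Ce^{C\lambda^\zeta}\|\phi\|_{L^2(\Omega)}\qquad\text{for all }\lambda>0,\ \phi\in\El.
\end{equation}
\end{theorem}

For the three kinds of sets in Corollary~\ref{cases}, with any $\tau\ge0$, the exponent is $\zeta=1+2\tau/\beta_1$ in (i) and (ii), and $\zeta=(\beta_2+2\tau)/\beta_1$ in (iii). Theorem~\ref{spectral} therefore implies \cite[Theorems~1.7--1.9]{Wan25}, which have $4\tau$ in place of $2\tau$ and further small losses in the last two cases.

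By the usual duality \cite[Theorem~2.44]{Cor07}, equation \eqref{heat} is null-controllable from $\Omega$ in time $T$ if and only if there is $C_T$ with
\begin{equation}\label{obs}
\|e^{-TH}u_0\|_{L^2(\R)}^2\le C_T\int_0^T\|e^{-tH}u_0\|_{L^2(\Omega)}^2\dd t\qquad\text{for all }u_0\in L^2(\R).
\end{equation}
When $\zeta<2$, the Lebeau--Robbiano method \cite{LR95} turns \eqref{eq-spectral} into \eqref{obs}. Thus Theorem~\ref{main} follows from Theorem~\ref{spectral}. This standard step is written out in Appendix~\ref{app}.

\subsection{Previous results}
For $V=0$, null-controllability is equivalent to thickness of $\Omega$ \cite{EV18,WWZZ19}, and the relevant spectral inequality is Kovrijkine's \cite{Kov01}. Dicke, Seelmann and Veseli\'c \cite{DSV22} and Zhu and Zhuge \cite{ZZ23} treated power growth potentials by Carleman estimates, for sets containing suitably distributed balls. Measurable sets in any dimension are handled in \cite{LBM25} for bounded potentials, and in \cite{JZhu24} also for growing potentials with some Lipschitz regularity.

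In one dimension, rough coefficients have been treated by adding a variable and using planar quasiconformal theory. This was done by Alessandrini and Escauriaza \cite{AE08} on an interval, and by Su, Sun and Yuan \cite{SSY23} for bounded potentials on the line, using a propagation of smallness theorem of Y.~Zhu \cite{YZhu23}. Wang \cite{Wan25} reached unbounded potentials by computing the constants in that theorem and summing the resulting estimates over a partition of $\R$ adapted to $V$. His proof of case (iii) also needs Carleman estimates.

\subsection{Latest results}
The simplest earlier proof that we know is due to Malinnikova and J.~Zhu \cite{MZ25}. They too lift $\phi$ to a solution of an elliptic equation in the plane. Following \cite{KSW15}, they convert it into a holomorphic function by means of a positive multiplier, a stream function and a Cauchy transform. They then apply a potential-theoretic propagation of smallness estimate and elliptic regularity, and sum over an adapted partition.

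For power scales, the exponent \eqref{zeta} is the one found in \cite[Theorem~2]{MZ25} (their $\lambda$ and $s$ are our $\lambda^2$ and $-s$). The improvement over the ranges in \cite{Wan25} is therefore theirs, and our contribution is the proof. The planar estimates of \cite{Wan25,MZ25}, which have independent interest, are neither used nor reproved here.

\subsection{Outline of the proof}
For $\phi\in\El$, ordinary derivatives beyond the second need not exist, but all the functions $H^n\phi$ are under control. We therefore prove a Remez inequality whose remainder involves $H^n$ (Theorem~\ref{remez}). It rests on two facts.
\begin{enumerate}
\item The operator $-H$ is a product of two first order operators, each obeying Rolle's theorem. Hence a function $g$ with $2n$ zeros is bounded in terms of $H^ng/(2n)!$.
\item Suppose $|f|\le\varepsilon$ on a set of positive measure. Then $f+\varepsilon p$ has $2n$ zeros for one of four rapidly oscillating solutions $p$ of $Hp=\mu^2p$. The perturbation is easy to estimate, because $H^np=\mu^{2n}p$.
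\end{enumerate}
Theorem~\ref{spectral} follows by applying this inequality once, near a point where $|\phi|$ is large.

Several ingredients are classical. For $V=0$, Theorem~\ref{remez} is, up to constants, inequality (4.1) of Nazarov, Sodin and Volberg \cite{NSV04}, proved there by Lagrange interpolation; see also \cite{Yom13}. A derivation of the free spectral inequality from Remez and Bernstein inequalities can be found in \cite[Appendix~A]{Mar26}. Rolle's theorem for factored operators goes back to P\'olya \cite{Pol22}, and the positive solution that gives the factorization is the multiplier of \cite{SSY23,Wan25,MZ25}. Counting zeros while iterating $H$ is an idea of Sturm (see \cite{BH17}), and monotone chains of Rolle zeros appear in Bang's work (see \cite[\S3]{NSV04}). Comparison with an oscillating function is familiar from Chebyshev's alternation argument. We have not seen it used as in the second step above, where it takes the place of interpolation.

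\subsection{Notation}
The Lebesgue measure of $E$ is $|E|$, and $\|\cdot\|$ is the norm of $L^2(\R)$. We write $A\lesssim B$ for $A\le CB$. Constants $C$ may depend on $V$, $\Omega$ and the data in Definition~\ref{def-thick}, but never on $\lambda$, $\phi$ or the point $x$.

\section{Reductions}\label{sec-red}

\subsection{Reduction of thick sets}
Thickness enters only through the following consequence.

\begin{lemma}\label{intervals}
Let $\Omega$ be thick of type $(\rho,\tau)$, where $\rho$ is a scale of order $s$. There is $C$ such that each $x\in\R$ lies in a compact interval $I$ with
\[
C^{-1}\jb{x}^{-C}\le|I|\le C\jb{x}^{-s},\qquad|\Omega\cap I|\ge e^{-C\jb{x}^\tau}|I|.
\]
\end{lemma}

\begin{proof}
Fix $X$ so large that $|\Omega\cap[-X,X]|>0$ and that \eqref{scale} and \eqref{thick} hold for $|x|\ge X$. Take $I=I_{L\rho(x)}(x)$ if $|x|\ge X$, and $I=[-X,X]$ otherwise.
\end{proof}

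\subsection{Reduction of Corollary~\ref{cases} to Theorem~\ref{main}}
In (i) and (ii), the scale has order $(\beta_2-\beta_1)/2$, so $\zeta=1+2\tau/\beta_1<2$. In (iii), if $x\in[Lk,L(k+1)]$, then $I_L(x)$ contains this interval and $\jb{k}^\tau\le C\jb{x}^\tau$. Thus \eqref{thick} holds with $\rho\equiv1$ and with $\gamma^C/2$ in place of $\gamma$. This scale has order $0$, so $\zeta=(\beta_2+2\tau)/\beta_1<2$.

\section{Propagation of smallness on an interval}\label{sec-remez}

In this section $I$ is a compact interval and $V\in L^\infty(I)$ is nonnegative. Let $\mathcal F(I)$ be the space of finite sums of real functions $p\in W^{2,\infty}(I)$, each solving an equation $-p''+Vp=\nu p$ with some $\nu\in\R$. No boundary conditions are imposed. The elements of $\mathcal F(I)$ are $C^1$, and the differential expression $H=-\partial_x^2+V$ maps $\mathcal F(I)$ into itself.

\begin{theorem}\label{remez}
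Let $E\subset I$ be measurable with $|E|>0$, and let $n\ge1$ be an integer with $n\ge|I|\,\|V\|_{L^\infty(I)}^{1/2}$. Then every $f\in\mathcal F(I)$ satisfies
\begin{equation}\label{eq-remez}
\sup_I|f|\le\Bigl(\frac{400|I|}{|E|}\Bigr)^{2n}\sup_E|f|+\Bigl(\frac{3|I|}{n}\Bigr)^{2n}\sup_I|H^nf|.
\end{equation}
\end{theorem}

\subsection{Preliminaries}
In both lemmas, $I=[0,1]$, $n\ge1$ is an integer, and $0\le V\le n^2$. The first says that many zeros force smallness.

\begin{lemma}\label{zeros}
If $g\in\mathcal F([0,1])$ has at least $2n$ distinct zeros, then
\[
|g(1)|\le(3/n)^{2n}\sup_{[0,1]}|H^ng|.
\]
\end{lemma}

\begin{proof}
Let $w$ solve $w''=Vw$ with $w(0)=1$ and $w'(0)=0$. It is convex as long as it is positive, so $w\ge1$ and $w'\ge0$ on $[0,1]$. Integrating $(w'^2)'=2Vww'\le n^2(w^2)'$ gives $w'\le nw$. Put $w_k=w$ for even $k$ and $w_k=1/w$ for odd $k$. Then
\begin{equation}\label{weights}
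0<w_k(x)/w_k(t)\le e^{n(x-t)}\qquad(0\le t\le x\le1).
\end{equation}

Define continuous functions $g_{2j}=(-H)^jg$ and $g_{2j+1}=w\,(g_{2j}/w)'$. The Lipschitz function $wg_{2j+1}=wg_{2j}'-w'g_{2j}$ has derivative $w(g_{2j}''-Vg_{2j})=wg_{2j+2}$ almost everywhere, and hence everywhere, since $wg_{2j+2}$ is continuous. So for every $k\ge0$ the function $g_k/w_k$ is $C^1$ and
\begin{equation}\label{chain}
(g_k/w_k)'=g_{k+1}/w_k.
\end{equation}

By Rolle's theorem, $g_{k+1}$ vanishes between any two zeros of $g_k$. Starting from $2n$ zeros of $g_0=g$, we thus select, for each $1\le k<2n$, a set of $2n-k$ zeros of $g_k$ interlacing those selected for $g_{k-1}$. Let $\xi_k$ be the largest selected zero of $g_k$, and let $\xi_{2n}=0$. Then $1\ge\xi_0\ge\xi_1\ge\dots\ge\xi_{2n}$. With $S=\sup_{[0,1]}|H^ng|$, we claim that
\[
|g_k(x)|\le Se^{nx}\frac{x^{2n-k}}{(2n-k)!}\qquad(\xi_k\le x\le1,\quad 0\le k\le2n).
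\]
This is clear for $k=2n$. If it holds for $k+1$, then \eqref{chain}, \eqref{weights} and $g_k(\xi_k)=0$ give
\[
|g_k(x)|=\Bigl|\int_{\xi_k}^x\frac{w_k(x)}{w_k(t)}\,g_{k+1}(t)\dd t\Bigr|\le Se^{nx}\int_0^x\frac{t^{2n-k-1}}{(2n-k-1)!}\dd t,
\]
which is the claim for $k$. In particular $|g(1)|\le Se^n/(2n)!$. The lemma follows because $(2n)!\ge(2n/e)^{2n}$ and $e^{3/2}<6$.
\end{proof}

The second lemma supplies substitutes for $\cos\mu x$ and $\sin\mu x$.

\begin{lemma}\label{waves}
Let $N\ge n$ be an integer and $\mu=4N$. There are real solutions $p_1,p_2$ of $Hp=\mu^2p$ such that
\[
1\le\max\{|p_1(x)|,|p_2(x)|\}\le3^{2n}\qquad(0\le x\le1),
\]
and each of them has a zero in every open subinterval of $[0,1]$ of length $1/N$.
\end{lemma}

\begin{proof}
Let $y_1,y_2$ be the solutions for which $(y(0),y'(0)/\mu)$ equals $(1,0)$ and $(0,1)$. For either one, $Q=y^2+(y'/\mu)^2$ satisfies $Q(0)=1$ and
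\[
Q'=2Vyy'/\mu^2\le(V/\mu)Q\le nQ.
\]
Hence $|y_j|$ and $|y_j'|/\mu$ are at most $e^{n/2}$. The Wronskian is constant, so
\[
1=(y_1y_2'-y_1'y_2)/\mu\le2e^{n/2}\max\{|y_1|,|y_2|\}.
\]
As $2e^n\le3^{2n}$, the functions $p_j=2e^{n/2}y_j$ obey the stated bounds.

The assertion on zeros is Sturm's comparison theorem, since $\mu^2-V\ge15N^2>\pi^2N^2$. Explicitly, suppose that a solution $p$ is positive on $(a,b)$, where $b-a=1/N$, and put $\sigma(x)=\sin(\pi N(x-a))$. Then
\[
0<\int_a^b(\mu^2-V-\pi^2N^2)\,p\sigma\dd x=\bigl[p\sigma'-p'\sigma\bigr]_a^b=-\pi N\bigl(p(a)+p(b)\bigr)\le0,
\]
which is absurd. The same applies to $-p$.
\end{proof}

\subsection{Proof of Theorem~\ref{remez}}
Put $\delta=|E|/|I|$ and $\varepsilon=\sup_E|f|$, and fix $x\in I$. The point $x$ cuts $I$ into at most two nondegenerate intervals, and $E$ has density at least $\delta$ in one of them, say $I'$. Map $I'$ affinely onto $[0,1]$, sending $x$ to $1$. This multiplies the potential by $|I'|^2$ and $H^nf$ by $|I'|^{2n}$. Since $|I'|\le|I|$, it suffices to prove
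\begin{equation}\label{normalized}
|f(1)|\le(400/\delta)^{2n}\varepsilon+(3/n)^{2n}\sup_{[0,1]}|H^nf|
\end{equation}
when $I=[0,1]$, $0\le V\le n^2$, $|E|\ge\delta$ and $|f|\le\varepsilon$ on $E$.

Let $N=\lceil8n/\delta\rceil$ and take $p_1,p_2$ from Lemma~\ref{waves}, so that $\mu=4N\le36n/\delta$. Of the $N$ disjoint intervals $(\frac{i-1}N,\frac iN)$, at least $\delta N\ge8n$ meet $E$. Let $J$ be one of these, pick $t\in J\cap E$, and choose $j$ with $|p_j(t)|\ge1$. The continuous function
\[
f^2-\varepsilon^2p_j^2=(f-\varepsilon p_j)(f+\varepsilon p_j)
\]
is nonpositive at $t$ and nonnegative at a zero of $p_j$ in $J$. It therefore vanishes somewhere in $J$.

So each of $8n$ disjoint intervals contains a zero of one of the four functions $f\pm\varepsilon p_1$, $f\pm\varepsilon p_2$. One of the four, say $g=f+\varepsilon p$, has at least $2n$ distinct zeros. We have $g\in\mathcal F([0,1])$, $H^ng=H^nf+\varepsilon\mu^{2n}p$ and $|p|\le3^{2n}$. By Lemma~\ref{zeros},
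\[
|f(1)|\le3^{2n}\varepsilon+|g(1)|\le\bigl(3^{2n}+(9\mu/n)^{2n}\bigr)\varepsilon+(3/n)^{2n}\sup_{[0,1]}|H^nf|.
\]
Since $9\mu/n\le324/\delta$, this gives \eqref{normalized}.\qed

\section{Proof of the spectral inequality}\label{sec-spectral}

The spaces $\El$ increase with $\lambda$ and contain the real and imaginary parts of their elements. We may therefore assume that $\lambda\ge1$ and that $\phi\in\El$ is real with $\|\phi\|=1$.

\subsection{Properties of eigenfunctions}
Both facts that we need come from the quadratic form of $H$.

\begin{lemma}\label{energy}
Let $r=c_3+(2\lambda^2/c_1)^{1/\beta_1}$. Then $\sup_\R|H^n\phi|\le\lambda^{2n+1/2}$ for all $n\ge0$, and $|\phi(x_0)|\ge1/(2\sqrt r)$ for some $x_0\in[-r,r]$.
\end{lemma}

\begin{proof}
Every real $\psi\in\El$ satisfies $\int(\psi'^2+V\psi^2)\le\lambda^2\|\psi\|^2$, and hence $\sup\psi^2\le\|\psi\|\|\psi'\|\le\lambda\|\psi\|^2$. The first assertion is the case $\psi=H^n\phi$, for which $\|\psi\|\le\lambda^{2n}$.

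Next, $V\ge2\lambda^2$ outside $[-r,r]$ and $\int V\phi^2\le\lambda^2$. Thus $\int_{-r}^r\phi^2\ge1/2$, which gives the second assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{spectral}}
Take $x_0$ from Lemma~\ref{energy} and an interval $I\ni x_0$ from Lemma~\ref{intervals}. We have $\jb{x_0}\lesssim\lambda^{2/\beta_1}$. Since $s\ge-1$, we also have $|I|\lesssim\jb{x_0}$, and so $V\lesssim\jb{x_0}^{\beta_2}$ on $I$. By the definition of $\kappa$, and because $\beta_1\le\beta_2$,
\[
|I|\,\|V\|_{L^\infty(I)}^{1/2}\lesssim\jb{x_0}^{\beta_2/2-s}\lesssim\lambda^\kappa,\qquad
\lambda|I|\lesssim\lambda^{\max\{1,(\beta_1-2s)/\beta_1\}}\le\lambda^\kappa.
\]
We can therefore choose an integer $n$ with $1\le n\lesssim\lambda^\kappa$ such that
\[
n\ge|I|\,\|V\|_{L^\infty(I)}^{1/2},\qquad n\ge6\lambda|I|,\qquad4^n\ge4\sqrt{\lambda r}.
\]
By Lemma~\ref{energy}, the last term of \eqref{eq-remez} for $f=\phi$ is then at most $4^{-n}\sqrt\lambda\le1/(4\sqrt r)$.

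Let $\omega=\Omega\cap I$. By Chebyshev's inequality, the set
\[
E=\bigl\{x\in\omega:\ \phi(x)^2\le2\|\phi\|_{L^2(\omega)}^2/|\omega|\bigr\}
\]
has measure at least $|\omega|/2$. Theorem~\ref{remez} and the bound $|\phi(x_0)|\ge1/(2\sqrt r)$ now yield
\[
\frac1{4\sqrt r}\le\Bigl(\frac{800|I|}{|\omega|}\Bigr)^{2n}\Bigl(\frac2{|\omega|}\Bigr)^{1/2}\|\phi\|_{L^2(\Omega)}.
\]
Here $\log(800|I|/|\omega|)\lesssim\jb{x_0}^\tau\lesssim\lambda^{2\tau/\beta_1}$, while $r$ and $1/|I|$ are at most $C\lambda^C$. Since $n\lesssim\lambda^\kappa$, we conclude that $1\le e^{C\lambda^{\kappa+2\tau/\beta_1}}\|\phi\|_{L^2(\Omega)}$. This is \eqref{eq-spectral}.\qed

\appendix
\section{Proof of Theorem~\ref{main}}\label{app}

We deduce \eqref{obs} from \eqref{eq-spectral} by Miller's telescoping form \cite{Mil10} of the Lebeau--Robbiano method. Let $u(t)=e^{-tH}u_0$, and let $B=Ce^{C\lambda^\zeta}\ge1$ be the constant in \eqref{eq-spectral}. For $\ell>0$ and $3\ell/2\le t\le2\ell$, the orthogonal projection $v$ of $u(t)$ onto $\El$ satisfies $\|u(t)-v\|\le e^{-\lambda^2\ell/2}\|u(\ell)\|$. Hence
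\[
\|u(2\ell)\|\le\|u(t)\|\le B\|v\|_{L^2(\Omega)}+\|u(t)-v\|\le B\|u(t)\|_{L^2(\Omega)}+2Be^{-\lambda^2\ell/2}\|u(\ell)\|.
\]
Averaging over $t$ gives
\begin{equation}\label{step}
\|u(2\ell)\|\le\frac{2B}\ell\int_\ell^{2\ell}\|u(t)\|_{L^2(\Omega)}\dd t+2Be^{-\lambda^2\ell/2}\|u(\ell)\|.
\end{equation}

As $\zeta<2$, there are $a,\theta>0$ with $a\zeta<\theta<2a-1$. Take $\lambda=\ell^{-a}$ and put $\eta(\ell)=\exp(-\ell^{-\theta})$. There is $\ell_0\in(0,T/2]$ such that $2B\eta(\ell)\le\ell$ and $2Be^{-\lambda^2\ell/2}\le\eta(\ell/2)$ for all $\ell\le\ell_0$. For these $\ell$, multiplying \eqref{step} by $\eta(\ell)\le1$ yields
\[
\eta(\ell)\|u(2\ell)\|-\eta(\ell/2)\|u(\ell)\|\le\int_\ell^{2\ell}\|u(t)\|_{L^2(\Omega)}\dd t.
\]
Sum over $\ell=2^{-j}\ell_0$, $j\ge0$. The left side telescopes, and we get
\[
\eta(\ell_0)\|u(T)\|\le\eta(\ell_0)\|u(2\ell_0)\|\le\int_0^T\|u(t)\|_{L^2(\Omega)}\dd t.
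\]
The Cauchy--Schwarz inequality gives \eqref{obs}, and Theorem~\ref{main} follows.\qed

\begin{thebibliography}{WWZZ19}

\bibitem[AE08]{AE08} G.~Alessandrini and L.~Escauriaza, \emph{Null-controllability of one-dimensional parabolic equations}, ESAIM Control Optim. Calc. Var. \textbf{14} (2008), 284--293.

\bibitem[BH17]{BH17} P.~B\'erard and B.~Helffer, \emph{Sturm's theorem on zeros of linear combinations of eigenfunctions}, arXiv:1706.08247.

\bibitem[Cor07]{Cor07} J.-M.~Coron, \emph{Control and Nonlinearity}, Math. Surveys Monogr. 136, Amer. Math. Soc., 2007.

\bibitem[DSV22]{DSV22} A.~Dicke, A.~Seelmann and I.~Veseli\'c, \emph{Spectral inequality with sensor sets of decaying density for Schr\"odinger operators with power growth potentials}, arXiv:2206.08682.

\bibitem[EV18]{EV18} M.~Egidi and I.~Veseli\'c, \emph{Sharp geometric condition for null-controllability of the heat equation on $\R^d$ and consistent estimates on the control cost}, Arch. Math. \textbf{111} (2018), 85--99.

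\bibitem[Kov01]{Kov01} O.~Kovrijkine, \emph{Some results related to the Logvinenko--Sereda theorem}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3037--3047.

\bibitem[KSW15]{KSW15} C.~Kenig, L.~Silvestre and J.-N.~Wang, \emph{On Landis' conjecture in the plane}, Comm. Partial Differential Equations \textbf{40} (2015), 766--789.

\bibitem[LBM25]{LBM25} K.~Le~Balc'h and J.~Martin, \emph{Quantitative propagation of smallness and spectral estimates for the Schr\"odinger operator}, J. Spectr. Theory \textbf{15} (2025), 245--278.

\bibitem[LR95]{LR95} G.~Lebeau and L.~Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations \textbf{20} (1995), 335--356.

\bibitem[Mar26]{Mar26} F.~Marbach, \emph{Time-iteration methods for controllability}, arXiv:2602.19272.

\bibitem[Mil10]{Mil10} L.~Miller, \emph{A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups}, Discrete Contin. Dyn. Syst. Ser. B \textbf{14} (2010), 1465--1485.

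\bibitem[MZ25]{MZ25} E.~Malinnikova and J.~Zhu, \emph{Spectral inequalities for Schr\"odinger equations and quantitative propagation of smallness in the plane}, arXiv:2505.03996.

\bibitem[NSV04]{NSV04} F.~Nazarov, M.~Sodin and A.~Volberg, \emph{Lower bounds for quasianalytic functions, I. How to control smooth functions}, Math. Scand. \textbf{95} (2004), 59--79.

\bibitem[P\'ol22]{Pol22} G.~P\'olya, \emph{On the mean-value theorem corresponding to a given linear homogeneous differential equation}, Trans. Amer. Math. Soc. \textbf{24} (1922), 312--324.

\bibitem[SSY23]{SSY23} P.~Su, C.~Sun and X.~Yuan, \emph{Quantitative observability for one-dimensional Schr\"odinger equations with potentials}, arXiv:2309.00963.

\bibitem[Wan25]{Wan25} Y.~Wang, \emph{Quantitative 2D propagation of smallness and control for 1D heat equations with power growth potentials}, ESAIM Control Optim. Calc. Var. \textbf{31} (2025), Paper No.~24. Theorem numbers refer to arXiv:2403.07643.

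\bibitem[WWZZ19]{WWZZ19} G.~Wang, M.~Wang, C.~Zhang and Y.~Zhang, \emph{Observable set, observability, interpolation inequality and spectral inequality for the heat equation in $\R^n$}, J. Math. Pures Appl. \textbf{126} (2019), 144--194.

\bibitem[Yom13]{Yom13} Y.~Yomdin, \emph{Remez-type inequality for smooth functions}, arXiv:1306.3641.

\bibitem[Zhu23]{YZhu23} Y.~Zhu, \emph{Remarks on propagation of smallness for solutions of elliptic equations in the plane}, arXiv:2304.09800.

\bibitem[Zhu24]{JZhu24} J.~Zhu, \emph{Spectral inequalities for Schr\"odinger equations with various potentials}, arXiv:2403.08975.

\bibitem[ZZ23]{ZZ23} J.~Zhu and J.~Zhuge, \emph{Spectral inequality for Schr\"odinger equations with power growth potentials}, arXiv:2301.12338.

\end{thebibliography}
\end{document}
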